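\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\la}{\lambda}
\newcommand{\tw}[1]{\widetilde{#1}^{\,q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\coeff}{\Big|}
\newcommand{\Sw}{\tilde S}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\comaj}{comaj}

\title{Adjoints and the $q$-twist of column-adding operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zabrocki showed that if an operator adds a column to the Hall-Littlewood
functions, then its $q$-twist adds a column to the Macdonald functions. We
prove this directly from the definition of the Macdonald functions, by
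comparing leading monomials for the twisted operator and for its adjoint.
The eigenvalues of Macdonald's difference operators and his norm formula
are not needed. We then give a short derivation of Zabrocki's ribbon
recurrence for the $q,t$-Kostka coefficients.

\medskip
\noindent{\sc R\'esum\'e.}
Zabrocki a montr\'e que si un op\'erateur ajoute une colonne aux fonctions
de Hall-Littlewood, alors sa $q$-d\'eformation ajoute une colonne aux
fonctions de Macdonald. Nous le d\'emontrons directement \`a partir de la
d\'efinition de ces derni\`eres, en comparant les mon\^omes dominants pour
l'op\'erateur d\'eform\'e et pour son adjoint. Ni les valeurs propres des
op\'erateurs de Macdonald ni sa formule des normes n'interviennent. Nous en
d\'eduisons ensuite la r\'ecurrence par rubans de Zabrocki pour les
coefficients $q,t$-Kostka.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald symmetric functions become Hall-Littlewood functions at
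$q=0$, and the parameter lost in this way can be put back by a
substitution. Zabrocki [Za2] attached to each operator $V$ on symmetric
functions a $q$-twist $\tw V$. His main theorem says that whenever $V$ adds
a column to the partition indexing a Hall-Littlewood function, $\tw V$ does
the same for a Macdonald function. It leads to the polynomiality of the
$q,t$-Kostka coefficients [GZ] and to a recurrence for them.

The proof in [Za2] starts from a known creation operator for the Macdonald
functions. The simplest proof we know of, by Garsia and Zabrocki [GZ],
starts from the diagonalization of Macdonald's difference operators and
from his norm formula. In this article we use only the three conditions
that define the Macdonald functions, along with the classical formula for
the Hall-Littlewood polynomials. A look at leading monomials shows that
$\tw V$ raises an index by at most a column, and that the twist of the
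adjoint of $V$ lowers an index by at least a column. Twisting commutes with
taking adjoints, so $\tw V$ adds exactly a column.

The second section collects the definitions. The third section states the
theorem and contains its entire proof. The fourth section is an
application: we recover the plethystic formula and the generalized ribbon
rule of [Za2], without the results of [Za1] from which they were first
obtained.

\section{Notation}

We follow [M] for partitions and for the standard bases of the ring
$\Lambda$ of symmetric functions. Coefficients are in $K=\mathbb Q(q,t)$,
and an operator is a $K$-linear map from $\Lambda$ to itself. A partition
$\mu$ with $\ell(\mu)\le m$ is also regarded as a vector in $\Z^m$, so that
$\mu+1^m$ is $\mu$ with a column of height $m$ added. We write
$n(\mu)=\sum_i(i-1)\mu_i$, $[m]=\{1,\ldots,m\}$ and
$(t;t)_k=(1-t)\cdots(1-t^k)$.

Square brackets denote plethystic substitution. Thus $f\mapsto f[E]$ is the
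$K$-algebra map that sends $p_k$ to the expression $E$ with all its
variables, including $q$ and $t$, raised to the power $k$. Set
$X=x_1+x_2+\cdots$, $X_I=\sum_{i\in I}x_i$, $X_m=X_{[m]}$ and
$\Omega=\sum_{n\ge0}h_n$. For $f\in\Lambda$ we write
\[
f[X+Y]=\sum f'[X]\,f''[Y],
\]
where the sum is finite, its index is suppressed, and the $f'$ are chosen
linearly independent. Let $F^qf=f[(1-q)X]$. The \emph{$q$-twist} of an
operator $V$ is given by
\begin{equation}\label{twist}
\tw Vf=V^Yf[qX+(1-q)Y]\coeff_{Y=X}=\sum f'[qX]\cdot VF^qf'',
\end{equation}
where $V^Y$ is $V$ acting in the alphabet $Y$.

Starting from the Hall scalar product, define
$\ip fg_t=\ip f{g[(1-t)X]}$ and $\ip fg_{qt}=\ip f{F^qg}_t$. Both forms are
symmetric and nondegenerate. The usual identity
$\ip{ab}g=\sum\ip a{g'}\ip b{g''}$ becomes
\begin{equation}\label{hopf}
\ip{ab}g_{qt}=\sum\ip a{g'}_{qt}\,\ip b{F^qg''}_t .
\end{equation}

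As in [Za2], the \emph{Macdonald functions} $H^{qt}_\la=H_\la[X;q,t]$ are
the basis of $\Lambda$ determined by three conditions.
\begin{enumerate}
\item[(a)] The basis is orthogonal for $\ip{\ }{\ }_{qt}$.
\item[(b)] $H^{qt}_\la[(1-t)X]$ is a combination of the $m_\nu$ with
$\nu\le\la$ in dominance order. (The coefficient of $m_\la$ is then
nonzero, because we have a basis.)
\item[(c)] $H^{qt}_\la[1]=\ip{H^{qt}_\la}{h_{|\la|}}=t^{n(\la)}$.
\end{enumerate}

The \emph{Hall-Littlewood functions} $H^t_\la=H_\la[X;0,t]$ satisfy the
same conditions with $\ip{\ }{\ }_t$ in (a). They have the following
classical description [M, III (2.2), (2.11), (4.9)]. Let
$b_\la=\prod_{i\ge1}(t;t)_{n_i}$, where $n_i$ is the number of parts of
$\la$ equal to $i$. Then $\ip{H^t_\la}{H^t_\la}_t=b_\la$ and
$H^t_\la[(1-t)X]=b_\la P_\la[X]$, where for a finite set $J$
\begin{equation}\label{HL}
P_\la[X_J]=\sum_\alpha x^\alpha
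\prod_{\substack{i,j\in J\\ \alpha_i>\alpha_j}}\frac{x_i-tx_j}{x_i-x_j}.
\end{equation}
The sum is over the vectors $\alpha\in\Z_{\ge0}^J$ whose nonzero entries
rearrange to $\la$, and it is empty if $\ell(\la)>|J|$. For
$\ell(\nu)\le m$ we read off
\begin{equation}\label{column}
P_{\nu+1^m}[X_m]=x_1\cdots x_m\,P_\nu[X_m],\qquad
b_{\nu+1^m}=(t;t)_{m-\ell(\nu)}\,b_\nu .
\end{equation}

\section{Adjoints and Macdonald symmetric functions}

\begin{thm}[Zabrocki {[Za2, Theorem 6]}]\label{main}
Let $V$ be any operator such that $VH^t_\mu=H^t_{\mu+1^m}$ for all $\mu$
with $\ell(\mu)\le m$. Then
\[
\tw VH^{qt}_\mu=H^{qt}_{\mu+1^m}\qquad\text{for all $\mu$ with }
\ell(\mu)\le m.
\]
Consequently, if $V_m$ is such an operator for each $m\ge1$, then
$\tw{V_{\la_1}}\cdots\tw{V_{\la_\ell}}\,1=H^{qt}_{\la'}$ for every
partition $\la=(\la_1,\ldots,\la_\ell)$.
\end{thm}

In [Za2] the statement is reduced to a single choice of $V$, which is then
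supplied by a creation operator of Lapointe and Vinet [LV]. The proof in
[GZ] applies Macdonald's operator $\sum_r(-1)^rD_m^r$ to the Cauchy kernel,
as Kirillov and Noumi [KN] had done, and observes that the identity to be
proved does not depend on $q$. That computation is short, but it rests on
three theorems about Macdonald polynomials: the eigenvalues of all the
$D_m^r$, the rule for removing a full column, and the product formula for
the norms [M, VI (4.15), (4.17), (6.19)]. The two lemmas below take the
place of all of this.

\begin{ex}
Take $m=2$ and $\mu=(1)$. Since $s_1[X+Y]=s_1[X]+s_1[Y]$,
\[
\tw Vs_1=qs_1(s_{11}+ts_2)+(1-q)(s_{21}+ts_3)
=qs_{111}+(1+qt)s_{21}+ts_3=H^{qt}_{21}.
\]
\end{ex}

\begin{lem}\label{adjoint}
If $V$ and $W$ are adjoint for $\ip{\ }{\ }_t$, then $\tw V$ and $\tw W$
are adjoint for $\ip{\ }{\ }_{qt}$.
\end{lem}

\begin{proof}
By (\ref{twist}) and (\ref{hopf}),
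\[
\ip{\tw Vf}g_{qt}=\sum\ip{f'[qX]}{g'}_{qt}\,\ip{VF^qf''}{F^qg''}_t .
\]
The substitution $X\mapsto qX$ is self-adjoint, so the right side is
unchanged when $(V,f,g)$ is replaced by $(W,g,f)$.
\end{proof}

Order $\Z^m$ lexicographically. For a polynomial $r$ in $x_1,\ldots,x_m$
let $\lead r$ be its largest exponent vector, with $\lead0=-\infty$, and
extend this to rational functions by $\lead(r/s)=\lead r-\lead s$. For
$I\subseteq[m]$ and $f\in\Lambda$ put
\[
\rho_If=f[(1-t)X_I],\qquad \rho=\rho_{[m]},\qquad d(f)=\lead(\rho f).
\]
By (b), $d(H^{qt}_\la)$ is $\la$ if $\ell(\la)\le m$ and is $-\infty$
otherwise. Expanding $f$ in this orthogonal basis gives
\begin{equation}\label{dmax}
d(f)=\max\{\la:\ \ell(\la)\le m,\ \ip f{H^{qt}_\la}_{qt}\ne0\},
\end{equation}
where the maximum of the empty set is $-\infty$.

\begin{lem}\label{bound}
Let $U$ be an operator such that
$\rho\,UH^t_\la=c_{\ell(\la)}(x_1\cdots x_m)^\varepsilon\rho H^t_\la$ for
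all $\la$, where $\varepsilon\in\Z$ and $c_0,c_1,\ldots\in K$. Then
$d(\tw Uf)\le d(f)+\varepsilon1^m$ for all $f$.
\end{lem}

\begin{proof}
The rational functions $r$ with $\lead r\le0$ form a ring $A$, which
contains $K$ and each $(x_i-tx_j)/(x_i-x_j)$. Let $\pi_k$ fix the $H^t_\la$
with $\ell(\la)=k$ and kill the others. We claim that for $J\subseteq[m]$
each map $\rho_J\pi_k$ is an $A$-linear combination of the maps $\rho_I$.
Grouping the terms of (\ref{HL}) by the support of $\alpha$ gives
\[
\rho_J\pi_k=\sum_{I\subseteq J,\ |I|=k}\
\Bigg(\prod_{i\in I,\ j\in J\setminus I}\frac{x_i-tx_j}{x_i-x_j}\Bigg)
\rho_I\pi_k .
\]
If $k\ne|J|$, only proper subsets of $J$ occur here (none if $k>|J|$), and
the claim holds by induction on $|J|$. It then holds for $k=|J|$ because
$\sum_k\rho_J\pi_k=\rho_J$.

Hence $\rho\,U=(x_1\cdots x_m)^\varepsilon\sum_Ir_I\rho_I$ for some
$r_I\in A$, and (\ref{twist}) gives
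\[
\rho\,\tw Uf=(x_1\cdots x_m)^\varepsilon
\sum_Ir_I\,f\big[(1-t)\big(qX_m+(1-q)X_I\big)\big].
\]
The last factor is $\rho f$ with $x_j$ replaced by $qx_j$ for $j\notin I$,
so its lead is $d(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f=H^{qt}_\mu$, and let $L$ be the span of the $H^t_\nu$ with
$\ell(\nu)\le m$. If $\ell(\nu)>m$ and $a\in\Lambda$, then
$\rho(aH^t_\nu)=0$, so by (\ref{dmax}) and (\ref{hopf})
\[
0=\ip{aH^t_\nu}f_{qt}=\sum\ip a{f'}_{qt}\,\ip{H^t_\nu}{F^qf''}_t .
\]
As $a$ is arbitrary and the $f'$ are independent, every $F^qf''$ lies in
$L$. Thus $\tw Vf$ depends only on the restriction of $V$ to $L$, and we
may assume that $VH^t_\nu=0$ for $\ell(\nu)>m$.

The adjoint $W$ of $V$ for $\ip{\ }{\ }_t$ now sends $H^t_{\nu+1^m}$ to
$(b_{\nu+1^m}/b_\nu)H^t_\nu$ for $\ell(\nu)\le m$, and kills the $H^t_\la$
with $\ell(\la)\ne m$. By (\ref{column}), Lemma \ref{bound} applies to $V$
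with $\varepsilon=1$ and $c_k=(t;t)_{m-k}$ for $k\le m$, and to $W$ with
$\varepsilon=-1$ and $c_k=\delta_{km}$. By Lemma \ref{adjoint},
\[
\ip{\tw Vf}{H^{qt}_\la}_{qt}=\ip{H^{qt}_\mu}{\tw WH^{qt}_\la}_{qt}.
\]
Suppose that this scalar is nonzero. Applying (\ref{dmax}) to the right
side gives $\mu\le d(\tw WH^{qt}_\la)\le d(H^{qt}_\la)-1^m$, so
$\ell(\la)\le m$ and $\la\ge\mu+1^m$. Applying it to the left side gives
$\la\le d(\tw Vf)\le\mu+1^m$. Therefore $\tw Vf$ is a multiple of
$H^{qt}_{\mu+1^m}$.

To find the multiple, set $X=1$. Condition (c) for the Hall-Littlewood
functions gives $(Vg)[1]=t^{\binom m2}g[1]$ for $g\in L$. Hence
\[
(\tw Vf)[1]=t^{\binom m2}\sum f'[q]\,f''[1-q]
=t^{\binom m2}f[1]=t^{n(\mu+1^m)},
\]
and the multiple is $1$ by (c). The last assertion follows by iteration.
\end{proof}

\begin{rem}
Several of the steps have antecedents. Playing triangularity against
adjointness is the way Macdonald diagonalizes his operators [M, VI.3--4].
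Lemma \ref{adjoint} is close to the kernel identity of
[GZ, Proposition 1.1]. The fact that twisting turns $x_j\mapsto0$ into
$x_j\mapsto qx_j$ is in [Za2, \S3.4] and [GZ, Remark 1.1]. The independence
of the choice of $V$ is [Za2, Lemma 7], proved there from the duality in
$q$ and $t$ and from skew Macdonald functions. Finally, the twists of the
projections $\pi_k$ are, up to normalization, the operators of Nazarov and
Sklyanin [NS], who show that they are diagonal on the Macdonald basis. We
need only a bound on leading monomials, and for this the coefficients $r_I$
never have to be computed.
\end{rem}

\section{Determinants and generalized ribbons}

To compute with Theorem \ref{main} one needs an explicit $V$. In [Za2] it
comes from the ribbon operators of [Za1]. We go in the opposite direction,
checking the plethystic formula first and then expanding it into ribbons.
The determinant that appears is the one defining Macdonald's operators, as
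used in [KN]; a related determinant for creation operators is in
[LLM, Corollary 4.3]. Put $Z^*=\sum_{i=1}^m1/z_i$ and
$\Gamma=\prod_{1\le i<j\le m}(1-z_j/z_i)$. A vertical bar followed by a
monomial extracts its coefficient.

\begin{prop}[{[Za2, Theorem 16]}]\label{pleth}
The operator
\begin{equation}\label{Bq}
B_qf=f[X+(1-q)Z^*]\;\Gamma\,
\prod_{i=1}^m\big(1-t^{i-1}\Omega[-z_iX]\big)\coeff_{z_1\cdots z_m}
\end{equation}
sends $H^{qt}_\mu$ to $H^{qt}_{\mu+1^m}$ whenever $\ell(\mu)\le m$.
\end{prop}

\begin{proof}
By (\ref{twist}) we have $B_q=\tw{B_0}$, so it suffices to show that $B_0$
satisfies the hypothesis of Theorem \ref{main}. Let $\Delta_N$ be the
Vandermonde determinant in the $y_j$ with $j\in N$, and let
$\Delta=\Delta_{[m]}=\det(y_j^{i-1})$. For power series $g_1,\ldots,g_m$,
\[
\Omega[Y_mZ^*]\;\Gamma\,\prod_{i=1}^mz_i^{1-i}g_i(z_i)\coeff_{z^0}
=\frac{\det(g_i(y_j))}{\Delta}.
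\]
Indeed $\Gamma=\det(z_i^{i-j})$, so for $g_i=z^{k_i}$ the left side is
$\det(h_{k_i-j+1}[Y_m])$ and this is the Jacobi-Trudi identity. The general
case follows by linearity. Take $g_i=z^{i-2}(1-t^{i-1}\Omega[-zX])$, which
is a power series even for $i=1$. If $T_I$ multiplies $y_j$ by $t$ for each
$j\in I$, then expanding the determinant by columns gives
\begin{equation}\label{kernel}
y_1\cdots y_m\,B_0\,\Omega[XY_m]
=\sum_{I\subseteq[m]}(-1)^{|I|}\,\frac{T_I\Delta}{\Delta}\,
\Omega[XY_{[m]\setminus I}].
\end{equation}

On the right insert the Cauchy identity
$\Omega[XY]=\sum_\la H^t_\la[X]P_\la[Y]$ of [M, III (4.4)], and expand each
$P_\la$ by (\ref{HL}). A vector $\alpha\in\Z_{\ge0}^m$ with zero set $N$
occurs for the sets $I\subseteq N$, and for these
\[
\frac{T_I\Delta}{\Delta}=\frac{T_I\Delta_N}{\Delta_N}
\prod_{i\notin N,\ j\in I}\frac{y_i-ty_j}{y_i-y_j}.
\]
So $\alpha$ contributes its term in $H^t_\la[X]P_\la[Y_m]$ multiplied by
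$\Delta_N^{-1}\prod_{j\in N}(1-T_{\{j\}})\Delta_N$. This multiplier is $1$
if $N$ is empty. Otherwise it is $0$, since each monomial of $\Delta_N$
omits some $y_j$ with $j\in N$. The right side of (\ref{kernel}) is
therefore
\[
\sum_{\ell(\la)=m}H^t_\la[X]P_\la[Y_m]
=y_1\cdots y_m\sum_{\ell(\mu)\le m}H^t_{\mu+1^m}[X]P_\mu[Y_m].
\]
Comparing coefficients of $P_\mu[Y_m]$ gives $B_0H^t_\mu=H^t_{\mu+1^m}$.
\end{proof}

We recall the generalized ribbon operators of [Za2], drawing diagrams in
the French convention. A ribbon of size $m$ is a skew shape
$R=\la/(\la_2-1,\ldots,\la_{r+1}-1)$, where $\ell(\la)=r+1$, $\la_1=k$ and
$k+r=m$. Number its cells from the top left to the bottom right. Let
$C=\{1=c_1<\cdots<c_k\}$ be the set of top cells of the columns, and let
$d_1>\cdots>d_r$ be the remaining cells. Each subset of $[m]$ containing
$1$ is the set $C$ of exactly one ribbon, and
$\comaj(R)=\sum_{c\in C}(c-1)$. For $v\in\Z_{\ge0}^m$ set
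\[
\alpha_a=\la_{a+1}-1-v_{d_a},\qquad\beta_b=\la'_b+v_{c_b},\qquad
S^{(R,v)}=(-1)^{v_{d_1}+\cdots+v_{d_r}}\,
s_\alpha^\perp\Sw_{\beta_1}\cdots\Sw_{\beta_k}.
\]
Here $s_\alpha=\det(h_{\alpha_i-i+j})$, the symbol $\perp$ denotes the Hall
adjoint of multiplication, and
$\Sw_nf=(-1)^nf[X+1/z]\,\Omega[-zX]\big|_{z^n}$. Write $S^R=S^{(R,0)}$ and
$e_v=e_{v_1}\cdots e_{v_m}$.

\begin{thm}[{[Za2, Theorem 21]}]\label{ribbon}
For each ribbon $R$ we have $\tw{S^R}=\sum_vq^{|v|}S^{(R,v)}e_v^\perp$. For
$\ell(\mu)\le m$,
\[
H^{qt}_{\mu+1^m}=\sum_R\sum_vq^{|v|}\,t^{\comaj(R)}\,
S^{(R,v)}e_v^\perp H^{qt}_\mu ,
\]
where $R$ runs over the ribbons of size $m$ and $v$ over $\Z_{\ge0}^m$.
\end{thm}

\begin{proof}
Let $Z_C=\sum_{c\in C}z_c$. We first show that
\begin{equation}\label{SRv}
S^{(R,v)}f=(-1)^{k+|v|}f[X+Z^*]\;\Gamma\;\Omega[-Z_CX]
\coeff_{z_1^{1+v_1}\cdots z_m^{1+v_m}}.
\end{equation}
Use the variable $z_{c_b}$ for $\Sw_{\beta_b}$, and use
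$s_\alpha^\perp g=g[X+w_1+\cdots+w_r]\prod_{a<a'}(1-w_{a'}/w_a)
\big|_{w^\alpha}$ with $w_a=1/z_{d_a}$. Then
$s_\alpha^\perp\Sw_{\beta_1}\cdots\Sw_{\beta_k}f$ is the coefficient of
$\prod_bz_{c_b}^{\beta_b}\prod_az_{d_a}^{-\alpha_a}$ in
\[
(-1)^{|\beta|}f[X+Z^*]\,\Omega[-Z_CX]
\prod_{c<c'}\Big(1-\frac{z_{c'}}{z_c}\Big)
\prod_{d<d'}\Big(1-\frac{z_{d'}}{z_d}\Big)
\prod_{c,d}\Big(1-\frac{z_c}{z_d}\Big),
\]
where $c,c'\in C$ and $d,d'\in[m]\setminus C$. The three products together
equal $\Gamma\prod_{c<d}(-z_c/z_d)$. Counting steps along the ribbon gives
$\#\{d:d>c_b\}=\la'_b-1$ and $\#\{c:c<d_a\}=\la_{a+1}$. Removing the factor
$\prod_{c<d}(-z_c/z_d)$ therefore changes the exponent to be extracted from
each $z_i$ to $1+v_i$, and changes the sign to
$(-1)^{k+v_{c_1}+\cdots+v_{c_k}}$. This proves (\ref{SRv}).

Twisting the case $v=0$ of (\ref{SRv}) replaces $f[X+Z^*]$ by
\[
f[X+(1-q)Z^*]=\sum_v(-q)^{|v|}z^{-v}\,(e_v^\perp f)[X+Z^*],
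\]
so (\ref{SRv}) gives the first assertion. Next expand the product over $i$
in (\ref{Bq}) as
$\sum_{C\subseteq[m]}(-1)^{|C|}t^{\sum_{c\in C}(c-1)}\Omega[-Z_CX]$. A set
with $1\notin C$ contributes nothing, because no positive power of $z_1$ is
then available. Hence $B_q=\sum_Rt^{\comaj(R)}\tw{S^R}$, and the second
assertion follows from Proposition \ref{pleth}.
\end{proof}

At $q=0$ this is the ribbon formula of [Za1] for the Hall-Littlewood
functions.

\section{Bibliography}

\begin{list}{}{\setlength{\leftmargin}{14mm}\setlength{\labelwidth}{12mm}
\setlength{\labelsep}{2mm}\setlength{\itemsep}{2pt}}

\item[{[GZ]}] A.~M.~Garsia and M.~Zabrocki, Polynomiality of the
$q,t$-Kostka revisited, \emph{Algebraic Combinatorics and Computer
Science}, Springer Italia, Milan (2001), 473--491; arXiv:math/0008199.

\item[{[KN]}] A.~N.~Kirillov and M.~Noumi, $q$-Difference raising operators
for Macdonald polynomials and the integrality of transition coefficients,
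\emph{CRM Proc. Lecture Notes} \textbf{22} (1999), 227--243;
arXiv:q-alg/9605005.

\item[{[LLM]}] L.~Lapointe, A.~Lascoux and J.~Morse, Determinantal
expressions for Macdonald polynomials, arXiv:math/9808050.

\item[{[LV]}] L.~Lapointe and L.~Vinet, A short proof of the integrality of
the Macdonald $(q,t)$-Kostka coefficients, \emph{Duke Math. J.}
\textbf{91} (1998), 205--214.

\item[{[M]}] I.~G.~Macdonald, ``Symmetric Functions and Hall Polynomials,''
second edition, Oxford Univ. Press, 1995.

\item[{[NS]}] M.~Nazarov and E.~Sklyanin, Macdonald operators at infinity,
arXiv:1212.2960.

\item[{[Za1]}] M.~Zabrocki, Ribbon operators and Hall-Littlewood symmetric
functions, \emph{Adv. Math.} \textbf{156} (2000), 33--43;
arXiv:math/0008163.

\item[{[Za2]}] M.~Zabrocki, $q$-Analogs of symmetric function operators,
arXiv:math/0008188.

\end{list}

\end{document}
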